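\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Lc}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf\Large A Short Proof of the High-Density Limit Theorems\\[.2cm]
for Occupation Times of Branching Particle Systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent
{\bf Abstract.} {\small Bojdecki, Gorostiza and Talarczyk determined the limits of the
rescaled occupation time fluctuations of the $(d,\alpha,\beta)$-branching particle system
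when the initial Poisson intensity is a large multiple of Lebesgue measure or of a finite
measure. We give one short proof of both theorems, in low, critical and high dimensions,
with the original modes of convergence. A single bound on a truncated potential linearizes
the equation for the characteristic functional in all six cases. Tightness needs no
estimate of small increments before the limit is taken. Adding a family of particles can
only increase the occupation time, and this gives a Doob-type maximal inequality which
reduces tightness to an elementary property of the limit. The proof also removes the growth
condition on the density for finite measures in high dimensions.}

\section{Introduction}

We begin by recalling the model and the results to be reproved. Fix $0<\alpha\le2$,
$0<\beta\le1$ and $V>0$. In the $(d,\alpha,\beta)$-branching particle system each particle
performs a standard symmetric $\alpha$-stable motion in $\R^d$. At rate $V$ it is replaced,
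at its current position, by a random number of particles with generating function
\begin{equation}\label{gf}
s+\frac{(1-s)^{1+\beta}}{1+\beta}.
\end{equation}
The offspring number has mean one, and its variance is infinite unless $\beta=1$. Distinct
particles evolve independently. The initial state is Poisson with intensity $H_T\nu$, where
$\nu$ is either Lebesgue measure $\lambda$ or a finite measure $\mu$, and $H_T\to\infty$.
Writing $N_s$ for the counting measure of the particles alive at time $s$, we study
\begin{equation}\label{XT}
X_T(t)=\frac1{F_T}\int_0^{Tt}(N_s-EN_s)\,ds,\qquad t\ge0,
\end{equation}
as $T\to\infty$, for a suitable norming $F_T$.

For $\nu=\lambda$, $H_T=1$ and $d>\alpha/\beta$, Bojdecki, Gorostiza and Talarczyk found the
limits of $X_T$ in \cite{BGT1} for $\beta=1$ and in \cite{BGT2,BGT3} for $\beta<1$. Earlier
results on superprocesses are due to Iscoe \cite{I}. In \cite{BGT} the same three authors
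used the factor $H_T$ to offset extinction, and so covered all dimensions, both for
$\lambda$ and for finite measures. These two theorems are our subject. The further results
of \cite{BGT}, on systems without branching and on properties of the limit processes, are
not considered here.

The proofs in \cite{BGT} have two parts. First, the Laplace functional is expanded, and
three error terms are estimated in each range of dimensions. Second, tightness is obtained
from H\"older-type bounds for increments, uniform in $T$, and each range again has its own
calculation. Much of the Lebesgue case is referred to \cite{BGT1,BGT2,BGT3}. The same scheme
is applied to other intensities in \cite{BGT4}, where tightness is proved in only one case.
For binary branching random walks, Birkner and Z\"ahle \cite{BZ} use martingale
decompositions and prove tightness by moment estimates. Increment bounds are also the route
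to tightness for the age-dependent system of \cite{LMR}.

We shorten the first part and replace the second. One estimate (Lemma \ref{pot}) controls
the whole nonlinear error in all cases. We use characteristic functions, so test functions
of arbitrary sign are treated directly. For tightness, we use that the families of the
initial particles form a Poisson process, of which the occupation time is an increasing
functional. This yields a maximal inequality (Lemma \ref{max}) whose right-hand side passes
to the limit. Hence tightness can be read off from the limit laws, which are already known
at that stage. No spatial Fourier analysis is needed, and no tail estimates for stable
densities or Riesz potentials.

Several ingredients are borrowed. The integral equation \eqref{veq} and its comparison with
the linear equation are the starting point of \cite{BGT1,BGT2,BGT3,BGT}. In the critical
dimensions we use the logarithmic change of time from \cite{BGT}, and a differentiation
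which corresponds to the l'H\^opital argument of \cite{BGT3}. Lemma \ref{max} is a
continuous-time version of the inequality of Newman and Wright \cite{NW} for associated
random variables, and the association of Poisson cluster measures is due to Burton and
Waymire \cite{BW}. Functional convergence has been deduced from finite-dimensional
convergence for associated sequences in \cite{NW,LR} and for martingales in \cite{A}. We do
not know of an earlier use of this idea for the processes \eqref{XT}. All the lemmas below
are proved in full.

Let $\Sc(\R^d)$ be the Schwartz space, $\Sc'(\R^d)$ its dual, and
$\langle\cdot,\cdot\rangle$ the pairing, or the integral of a function against a measure.
As in \cite{BGT}, four modes of convergence in law occur:

$\Rightarrow_C$ \ in $C([0,\tau],\Sc'(\R^d))$, for all $\tau>0$;

$\Rightarrow_{C,\varepsilon}$ \ in $C([\varepsilon,\tau],\Sc'(\R^d))$, for all
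$0<\varepsilon<\tau$;

$\Rightarrow_f$ \ of the finite-dimensional distributions;

$\Rightarrow_i$ \ in $\Sc'(\R^{d+1})$, for all $\tau>0$, of the fields given by
$\langle\widetilde X_T,\Theta\rangle=\int_0^\tau\langle X_T(t),\Theta(\cdot,t)\rangle\,dt$.

\noindent
The letter $C$ stands for constants that do not depend on $T$, and $\|\cdot\|_a$ is the
norm of $L^a(\R^d)$.

\section{Results}

We first fix notation and describe the limit processes. Put
\[
q=1+\beta,\qquad c=\frac Vq,\qquad \kappa=-\cos\frac{\pi q}2>0,
\]
and, for real $y$, with the principal branch of the power,
\begin{equation}\label{Psi}
\Psi(y)=(-iy)^q=-\kappa|y|^q\Big(1-i({\rm sgn}\,y)\tan\frac{\pi q}2\Big).
\end{equation}
Let $p_t$ be the density of the motion, with Fourier transform $e^{-t|z|^\alpha}$, and let
$\T_t\varphi=p_t*\varphi$. When $d>\alpha$, put $G=\int_0^\infty\T_t\,dt$. This is
convolution with $C_{\alpha,d}|x|^{\alpha-d}$, where
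$C_{\alpha,d}=\Gamma(\frac{d-\alpha}2)/(2^\alpha\pi^{d/2}\Gamma(\frac\alpha2))$.

Let $M$ be the $q$-stable random measure on $\R^{d+1}$ with Lebesgue control measure and
skewness $1$ (see \cite[Chapter 3]{ST}). It is determined by
\begin{equation}\label{M}
E\exp\Big\{i\int h\,dM\Big\}=\exp\Big\{\frac1\kappa\int\Psi(h)\Big\},
\qquad h\in L^q(\R^{d+1}).
\end{equation}
With $k_t(r,x)=\one_{[0,t]}(r)\int_r^tp_{u-r}(x)\,du$, set
\[
\xi_t=\int k_t(r,x)\,M(dr\,dx),\qquad
\zeta_t=\int p_r(x)^{1/q}k_t(r,x)\,M(dr\,dx).
\]
The proofs show that these integrands belong to $L^q$ in the dimensions where they are
used. Finally, $\eta$ is the L\'evy process with $Ee^{iz\eta_t}=e^{t\Psi(z)/\kappa}$.
L\'evy processes are taken with c\`adl\`ag paths.

The first theorem concerns Lebesgue measure.

\begin{theorem}[{\cite[Theorem 2.2]{BGT}}]\label{thL}
Let the initial intensity be $H_T\lambda$, with $H_T\to\infty$.

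\noindent(a) Let $d<\alpha(1+\beta)/\beta$, $H_T^{-\beta}T^{1-d\beta/\alpha}\to0$ and
$F_T^q=H_TT^{2+\beta-d\beta/\alpha}$. Then $X_T\Rightarrow_CK\lambda\xi$, where
$K^q=c\kappa$.

\noindent(b) Let $d=\alpha(1+\beta)/\beta$ and $F_T^q=H_TT\log T$. Then
$X_T\Rightarrow_fK_1\lambda\eta$ and $X_T\Rightarrow_iK_1\lambda\eta$, where
\[
K_1^q=V\kappa\int_{\R^d}\Big(\int_0^1p_r(x)\,dr\Big)^\beta p_1(x)\,dx.
\]
For $\beta=1$, also $X_T\Rightarrow_CK_1\lambda\eta$.

\noindent(c) Let $d>\alpha(1+\beta)/\beta$ and $F_T^q=H_TT$. If $\beta<1$, then
$X_T\Rightarrow_fX$ and $X_T\Rightarrow_iX$, where $X$ is the $\Sc'(\R^d)$-valued L\'evy
process with
\[
Ee^{i\langle X(t),\varphi\rangle}=\exp\Big\{ct\int_{\R^d}\Psi(G\varphi)\,dx\Big\}.
\]
If $\beta=1$, then $X_T\Rightarrow_CW$, where $W$ is the $\Sc'(\R^d)$-valued Wiener process
with
\[
E\langle W(s),\varphi_1\rangle\langle W(t),\varphi_2\rangle
=(s\wedge t)\int_{\R^d}\big[V(G\varphi_1)(G\varphi_2)+2\varphi_1G\varphi_2\big]dx.
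\]
\end{theorem}

For a finite measure the critical dimension is lower, and from that dimension on the limits
do not depend on $t>0$.

\begin{theorem}[{\cite[Theorem 2.7]{BGT}}]\label{thF}
Let the initial intensity be $H_T\mu$, with $\mu$ finite and
\begin{equation}\label{HF}
TH_T^{-\beta}\to0.
\end{equation}
(a) Let $d<\alpha(2+\beta)/(1+\beta)$ and $F_T^q=H_TT^{2+\beta-dq/\alpha}$. Then
$X_T\Rightarrow_CK_2\lambda\zeta$, where $K_2^q=c\kappa\mu(\R^d)$.

\noindent(b) Let $d=\alpha(2+\beta)/(1+\beta)$ and $F_T^q=H_T\log T$. Then
$X_T\Rightarrow_{C,\varepsilon}K_3\lambda\eta_1$, where
\[
K_3^q=c\kappa\mu(\R^d)\,C_{\alpha,d}^q\int_{\R^d}p_1(y)|y|^{-(d-\alpha)q}\,dy.
\]
(c) Let $d>\alpha(2+\beta)/(1+\beta)$ and $F_T^q=H_T$. Then
$X_T\Rightarrow_{C,\varepsilon}X$, where $X$ is a random element of $\Sc'(\R^d)$. If
$\beta<1$, then
\begin{equation}\label{Fc1}
Ee^{i\langle X,\varphi\rangle}=\exp\Big\{c\int_{\R^d}\Psi(G\varphi)\,G\mu(dx)\Big\}.
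\end{equation}
If $\beta=1$, then $X$ is centered Gaussian and
\begin{equation}\label{Fc2}
E\langle X,\varphi_1\rangle\langle X,\varphi_2\rangle
=\int_{\R^d}\big[V(G\varphi_1)(G\varphi_2)+\varphi_1G\varphi_2+\varphi_2G\varphi_1\big]
G\mu(dx).
\end{equation}
\end{theorem}

\begin{remark}\label{rem}\rm
(a) In Theorem \ref{thF}(c), condition \eqref{HF}, which is assumed in \cite{BGT,BGT4}, can
be weakened to $H_T\to\infty$. We show this at the end of Section 3.

\noindent(b) In the proof of Theorem \ref{thL}, the assumption $H_T\to\infty$ may be
replaced by $H_T\ge1$. The proof therefore also gives the limits for $H_T=1$ and
$d>\alpha/\beta$.

\noindent(c) Formulas \eqref{Fc1} and \eqref{Fc2} correct two misprints in the arXiv version
of \cite{BGT}. The exponent in (2.23) there has the opposite sign, which would make the
modulus exceed $1$. Formula (2.24) there gives the same variance as \eqref{Fc2}, but is not
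symmetrized.
\end{remark}

\section{Proofs}

\noindent{\bf General Scheme}

\medskip
Put $\gamma=d/\alpha$. The only properties of the motion that enter the estimates are that
$p_1$ is symmetric, bounded and uniformly continuous, and that
$p_r(x)=r^{-\gamma}p_1(r^{-1/\alpha}x)$. In particular,
\begin{equation}\label{pnorm}
\|p_r\|_a=\|p_1\|_a\,r^{-\gamma(1-1/a)},\qquad1\le a\le\infty.
\end{equation}
Let (L) denote the case $\nu=\lambda$ and (F) the case $\nu=\mu$. Set $b=\beta$ in (L) and
$b=q$ in (F). The {\it low}, {\it critical} and {\it high} dimensions, that is, parts (a),
(b) and (c) of both theorems, are given by $(\gamma-1)b<1$, $=1$ and $>1$. In these three
ranges let
\[
\ell=T^{1-(\gamma-1)b},\qquad \ell=\log T,\qquad \ell=1,
\]
respectively. We drop the subscript $T$ from $F$ and $H$. The hypotheses give
\begin{equation}\label{hyp}
\text{(L)}\quad F^q=HT\ell,\quad \frac{\ell}{(HT)^\beta}\to0;\qquad\qquad
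\text{(F)}\quad F^q=H\ell,\quad\frac T{H^\beta}\to0.
\end{equation}
In both cases $F\to\infty$. We let $T\to\infty$ along an arbitrary sequence, with $T\ge2$
and $F\ge1$. We write the proof for $\tau=1$; another time horizon changes only constants.

Call a real Borel function $\Phi_t(x)$, $t\ge0$, $x\in\R^d$, {\it admissible} if it is
right-continuous in $t$, vanishes for $t\ge1$, and satisfies $|\Phi_t|\le\phi$, where
$\phi(x)$ is a constant multiple of $(1+|x|)^{-d-1}$. Constants may depend on $\phi$. Put
\[
Y_T(\Phi)=\frac1F\int_0^T\langle N_s-EN_s,\Phi_{s/T}\rangle\,ds.
\]
The {\it step function} $\Phi_t=\sum_j\varphi_j\one_{[0,t_j)}(t)$ gives
$Y_T(\Phi)=\sum_j\langle X_T(t_j),\varphi_j\rangle$. The function
$\Phi_t=\int_{t\wedge1}^1\Theta(\cdot,r)\,dr$ gives
$Y_T(\Phi)=\langle\widetilde X_T,\Theta\rangle$. In each case we shall find $\Lc$ such that
\begin{equation}\label{goal}
Ee^{iY_T(\Phi)}\to e^{\Lc(\Phi)}\qquad\text{for all admissible }\Phi.
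\end{equation}

Two standard theorems let us work with real random variables.
\begin{itemize}
\item Random elements of $\Sc'$, or finite tuples of them, converge in law to a given limit
if their characteristic functionals converge pointwise to that of the limit
(Fernique \cite{Fe}).
\item Continuous $\Sc'$-valued processes $X_T$ on a compact interval $I$ converge in law in
$C(I,\Sc')$ if all vectors $(\langle X_T(t_j),\varphi_j\rangle)_{j\le k}$ converge in law
and $\langle X_T,\varphi\rangle$ is tight in $C(I,\R)$ for each $\varphi\in\Sc$
(Mitoma \cite{Mi}).
\end{itemize}

\head{The basic estimate.}
Let $G_T=\int_0^T\T_r\,dr$ and $g=G_T\phi$. Since
$\phi(x-y)\ge\phi(x)(1+|y|)^{-d-1}$, we have $\phi\le Cg$. As $\phi$ is bounded, it follows
that
\begin{equation}\label{phig}
\phi\le Cg^\beta.
\end{equation}

\begin{lemma}\label{pot}
There is $\rho\in(0,1)$ such that, for $0\le s\le T$,
\begin{equation}\label{pot1}
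\|\T_s(g^b)\|_\infty\le
\begin{cases}
C\ell\,T^{-\rho}(1+s)^{\rho-1}&\text{in low dimensions},\\
C(1+s)^{-1}&\text{in the critical dimension},\\
C(1+s)^{-1-\rho}&\text{in high dimensions}.
\end{cases}
\end{equation}
Consequently $\|G_T(g^b)\|_\infty\le C\ell$.
\end{lemma}

\noindent{\bf Proof.} Define $\gamma'>1$ by $(\gamma'-1)b=1-\rho$, $1$, $1+\rho$ in the
three ranges. Take $\rho$ so small that $\gamma'>\gamma$ in low dimensions,
$\gamma'<\gamma$ in high dimensions, and $\gamma'<1+1/\beta$ in case (F). With
$B=T^{(\gamma'-\gamma)^+}$, \eqref{pnorm} gives
\[
\|\T_r\phi\|_\infty\le C(1+r)^{-\gamma}\le CB(1+r)^{-\gamma'},\qquad 0\le r\le2T.
\]
In case (L), Jensen's inequality yields
\[
\big(\T_s(g^\beta)\big)^{1/\beta}\le\T_sg\le CB\int_0^\infty(1+s+r)^{-\gamma'}dr
\le CB(1+s)^{1-\gamma'}.
\]
In case (F) we use $\T_s((\T_r\phi)^q)\le\|\T_r\phi\|_\infty^\beta\,\T_{s+r}\phi$ and
Minkowski's inequality:
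\[
\big(\T_s(g^q)\big)^{1/q}\le CB\int_0^\infty r^{-\gamma'\beta/q}(1+s+r)^{-\gamma'/q}dr
\le CB(1+s)^{1-\gamma'}.
\]
The integral converges because $\gamma'\beta/q<1<\gamma'$. Raising these bounds to the power
$b$ gives \eqref{pot1}, and integrating over $s$ gives the last assertion. \qed

Let $m(ds\,dx)=H\,ds\,(\T_s\nu)(dx)$ on $[0,T]\times\R^d$. This is the mean of
$ds\,N_s(dx)$. We claim that
\begin{equation}\label{two}
\int g^q\,dm\le CF^q,\qquad\qquad R_T:=F^{-q-\beta}\int g^\beta\,G_T(g^q)\,dm\to0.
\end{equation}
In case (L), $m=H\,ds\,dx$ and $G_T$ is symmetric, so Lemma \ref{pot} gives
\[
\int g^q\,dx=\int\phi\,G_T(g^\beta)\,dx\le C\ell,\qquad
R_T=F^{-q-\beta}\int g^q\,G_T(g^\beta)\,dm\le\frac{C\ell}{F^\beta}
=C\Big(\frac\ell{(HT)^\beta}\Big)^{1/q}.
\]
In case (F), $\int g^q\,dm=H\langle\mu,G_T(g^q)\rangle\le CH\ell$. The mass of $m$ is
$HT\mu(\R^d)$, so Lemma \ref{pot} and H\"older's inequality give
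\[
R_T\le C\ell F^{-q-\beta}\int g^\beta\,dm\le C\ell F^{-q}(HT)^{1/q}
=C\Big(\frac T{H^\beta}\Big)^{1/q}.
\]
Thus \eqref{two} follows from \eqref{hyp}.

\head{Linearization.}
For admissible $\Phi$, define $u_s=\int_0^\infty\T_r\Phi_{(s+r)/T}\,dr$, so that
$|u_s|\le g$, and put
\[
J_T=F^{-q}\int\Psi(u_s(x))\,m(ds\,dx),\qquad
Q_T=F^{-2}\int\Phi_{s/T}(x)u_s(x)\,m(ds\,dx).
\]

\begin{lemma}\label{lin}
(i) $Ee^{iY_T(\Phi)}=\exp\{cJ_T-Q_T+o(1)\}$.

\noindent(ii) $Q_T\to0$, unless $\beta=1$ and the dimension is high.

\noindent(iii) The random variables $Y_T(\Phi)$ are uniformly integrable.
\end{lemma}

\noindent{\bf Proof.} Write $f(s,x)=\Phi_{s/T}(x)/F$ and
$Uk(s,\cdot)=\int_s^T\T_{r-s}k(r,\cdot)\,dr$. Let $N^x$ be the system started from one
particle at $x$, and put
\[
v(s,x)=1-E\exp\Big\{i\int_s^T\langle N^x_{r-s},f(r,\cdot)\rangle\,dr\Big\},\qquad
w(s,x)=-iUf(s,x)=-\frac{iu_s(x)}F.
\]
Since $E\langle N_r^x,\phi\rangle=\T_r\phi(x)$, both $v$ and $w$ lie in the half-disc
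$\{z:{\rm Re}\,z\ge0,\ |z|\le g(x)/F\}$.

Let $(\chi_r)$ be the motion started from $x$ at time $s$, and let
$e_t=\exp\int_s^t(if(r,\chi_r)-V)\,dr$. Conditioning on the first branching time and using
\eqref{gf}, we get
\[
1-v(s,x)=E\Big[e_T+\int_s^Te_t\,\big(V(1-v)+cv^q\big)(t,\chi_t)\,dt\Big].
\]
By the Feynman--Kac formula, $1-v=1+U\big((if-V)(1-v)+V(1-v)+cv^q\big)$. Equivalently,
\begin{equation}\label{veq}
v=w-U(cv^q-ifv).
\end{equation}
The initial state is Poisson, and $H\langle\nu,Uk(0,\cdot)\rangle=\int k\,dm$. Therefore
\begin{equation}\label{cf}
Ee^{iY_T(\Phi)}=\exp\Big\{-H\langle\nu,v(0,\cdot)\rangle-i\int f\,dm\Big\}
=\exp\int(cv^q-ifv)\,dm.
\end{equation}

By \eqref{phig}, $|f|\le C(g/F)^\beta$. Hence $|cv^q-ifv|\le C(g/F)^q$, and \eqref{veq}
gives
\begin{equation}\label{vw}
|v-w|\le CF^{-q}G_T(g^q).
\end{equation}
On the half-disc, the map $z\mapsto cz^q-ifz$ is Lipschitz with constant $C(g/F)^\beta$.
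Replacing $v$ by $w$ in the last integral in \eqref{cf} therefore changes it by at most
\begin{equation}\label{err}
C\int(g/F)^\beta|v-w|\,dm\le CR_T\to0.
\end{equation}
Since $\int(cw^q-ifw)\,dm=cJ_T-Q_T$, this proves (i).

For (ii), start from $|Q_T|\le F^{-2}\int\phi g\,dm$. If $\beta<1$, this is at most
$CF^{q-2}\to0$, by \eqref{phig} and \eqref{two}. If $\beta=1$, the integral is at most
$CHT\|g\|_\infty$ in case (L) and $CH\|g\|_\infty^2$ in case (F). In both cases
$|Q_T|\le C\|g^b\|_\infty/\ell$. By \eqref{pot1} with $s=0$, this tends to $0$ in the low
and critical dimensions.

For (iii), apply \eqref{cf} to $z\Phi$ with $z\in[-1,1]$. Now $|v|\le|z|g/F$, so by
\eqref{two} the exponent is bounded by $C|z|^q$. Hence, for $x\ge2$,
\[
P(|Y_T(\Phi)|\ge x)\le\frac x2\int_{-2/x}^{2/x}\big|1-Ee^{izY_T(\Phi)}\big|\,dz\le Cx^{-q}.
\]
This suffices, because $q>1$. \qed

\head{Tightness.}
The following inequality holds for each $T$ and involves only first moments.

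\begin{lemma}\label{max}
Let $0\le\varphi\le\phi$, $0\le t'<t''$ and $Z(t)=\langle X_T(t)-X_T(t'),\varphi\rangle$.
Then, for $\theta>0$,
\[
\theta\,P\Big(\max_{t'\le t\le t''}|Z(t)|\ge2\theta\Big)\le E\big(|Z(t'')|-\theta\big)^+.
\]
\end{lemma}

\noindent{\bf Proof.} An initial particle and its descendants form a {\it family}, which is
a measure-valued path $\omega=(\omega_s)$. The families are the points of a Poisson process
$\Pi$ with a $\sigma$-finite intensity $\mathbf n$, and $N_s=\sum_{\omega\in\Pi}\omega_s$.
For a measurable set $A$ of configurations, the Mecke formula \cite[Theorem 4.1]{LP} states
that
\[
E\big[\langle N_s,\varphi\rangle\one_A(\Pi)\big]
=\int\langle\omega_s,\varphi\rangle\,P(\Pi+\delta_\omega\in A)\,\mathbf n(d\omega).
\]
If $A$ is preserved by adding a family, the right-hand side is at least
$P(A)E\langle N_s,\varphi\rangle$. If $A$ is preserved by removing a family, it is at most
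this.

Adding a family can only increase $Z(t)$ for $t\ge t'$, since the centering is
deterministic. So $A_t=\{\max_{[t',t]}Z\ge2\theta\}$ is an event of the first kind. The
process $Z$ is absolutely continuous, with
$\dot Z(t)=(T/F)\langle N_{Tt}-EN_{Tt},\varphi\rangle$, and therefore
$E[\one_{A_t}\dot Z(t)]\ge0$. Integrating $\dot Z$ from the first time at which
$Z=2\theta$, we have
\[
\big(Z(t'')-2\theta\big)\one_{A_{t''}}=\int_{t'}^{t''}\one_{A_t}\dot Z(t)\,dt.
\]
The left-hand side thus has nonnegative mean, which gives
$\theta P(A_{t''})\le E(Z(t'')-\theta)^+$. The events $\{\max_{[t',t]}(-Z)\ge2\theta\}$ are
of the second kind, so the same argument applies to $-Z$. Add the two inequalities. \qed

Suppose that \eqref{goal} has been proved, and fix $t_0\in[0,1)$. To show that
$Z_T=\langle X_T,\varphi\rangle$ is tight in $C([t_0,1],\R)$ we may assume
$0\le\varphi\le\phi$, because the positive and negative parts of a Schwartz function also
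give admissible step functions. Let $t_j=t_0+j(1-t_0)/n$ for $0\le j\le n$. The increment
$Z_T(t_j)-Z_T(t_{j-1})$ converges in law to a variable $\Delta_j$ with
\[
Ee^{iz\Delta_j}=\exp\Lc\big(z\varphi\one_{[t_{j-1},t_j)}\big).
\]
By Lemmas \ref{max} and \ref{lin}(iii),
\[
\limsup_{T\to\infty}P\Big(\max_j\max_{t_{j-1}\le t\le t_j}|Z_T(t)-Z_T(t_{j-1})|\ge2\theta\Big)
\le\frac1\theta\sum_{j=1}^nE(|\Delta_j|-\theta)^+.
\]
Also $Z_T(t_0)$ converges in law. By the modulus of continuity criterion
\cite[Theorem 7.3]{Bi}, $Z_T$ is therefore tight as soon as
\begin{equation}\label{crit}
\lim_{n\to\infty}\sum_{j=1}^nE(|\Delta_j|-\theta)^+=0\qquad\text{for every }\theta>0.
\end{equation}
This condition involves only the limit.

\head{Scaling.}
It remains to compute the limit of $cJ_T-Q_T$ and to check \eqref{crit}. For an integrable
function or a finite measure $\psi$, let $\bar\psi$ be its total integral and put
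$P_r^S\psi(y)=\int p_r(y-S^{-1/\alpha}x)\,\psi(dx)$. Then
\begin{gather}
\T_{Sr}\psi(S^{1/\alpha}y)=S^{-\gamma}P_r^S\psi(y),\label{sc}\\
\|P_r^S\psi-\bar\psi\,p_r\|_a\le\int\|p_r(\cdot-S^{-1/\alpha}x)-p_r\|_a\,|\psi|(dx),
\qquad1\le a\le\infty.\label{appr}
\end{gather}
As $S\to\infty$, the bound in \eqref{appr} tends to $0$, for $\psi=\mu$ and uniformly for
$|\psi|\le\phi$. It is dominated by $Cr^{-\gamma(1-1/a)}$. Hence this convergence may be
integrated in $r$ in the following three situations:
\begin{itemize}
\item over $(0,1)$, with $a=1$;
\item over $(0,1)$, with $a=q$, if $\gamma<1+1/\beta$;
\item over $(1,\infty)$, with $a=\infty$, if $\gamma>1$.
\end{itemize}
Note also that $\bar\Phi_t$ is right-continuous, that $\Psi$ is positively homogeneous of
degree $q$, and that $h\mapsto\int\Psi(h)$ is continuous on $L^q$.

In the critical dimensions we use the following fact. If $|j_T(S)|\le C/(1+S)$, and
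$T^\sigma j_T(T^\sigma)\to j_\infty$ for each $\sigma\in(0,1)$, then
\begin{equation}\label{log}
\frac1{\log T}\int_0^Tj_T(S)\,dS=o(1)+\int_0^1T^\sigma j_T(T^\sigma)\,d\sigma\to j_\infty.
\end{equation}

\head{Proof of Theorem \ref{thL}.}
Here
\[
J_T=\int_0^1I_T(t)\,dt,\qquad I_T(t)=\frac1\ell\int\Psi(u_{Tt})\,dx.
\]
We have $|I_T(t)|\le C$ by \eqref{two}, so it is enough to find the limit of $I_T(t)$ for
fixed $t$.

\medskip
{\it Proof of part (a).} By \eqref{sc}, $u_{Tt}(T^{1/\alpha}y)=T^{1-\gamma}h_T(t,y)$, where,
by \eqref{appr},
\begin{equation}\label{h}
h_T(t,\cdot)=\int_0^1P_r^T\Phi_{t+r}\,dr\ \longrightarrow\
h(t,\cdot)=\int_0^1p_r\,\bar\Phi_{t+r}\,dr\qquad\text{in }L^q(\R^d).
\end{equation}
Since $T^{\gamma+(1-\gamma)q}=\ell$, we get $I_T(t)=\int\Psi(h_T(t,y))\,dy$. Thus
\eqref{goal} holds with
\[
\Lc(\Phi)=c\int_0^1\!\!\int\Psi(h(t,y))\,dy\,dt.
\]
The bound on $I_T$, applied to $\Phi=\phi\one_{[0,1)}$, shows that $k_1\in L^q$, so $\xi$ is
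well defined. For a step function, $h=\sum_j\bar\varphi_jk_{t_j}$. By \eqref{M},
$e^{\Lc(\Phi)}$ is then the characteristic function of $\sum_jK\bar\varphi_j\xi_{t_j}$, as
required.

We check \eqref{crit} with $t_0=0$. The variable $\Delta_j$ has the law of
$\sigma_j\eta_1$, where
\[
\sigma_j^q=C\int_0^1\!\!\int h_j^q\,dy\,dt,\qquad h_j=k_{t_j}-k_{t_{j-1}}\ge0.
\]
Since $P(|\eta_1|>x)\le Cx^{-q}$, we have
$E(|\Delta_j|-\theta)^+\le C\theta^{-\beta}\sigma_j^q$. Moreover $\sum_jh_j=k_1$, so
\begin{equation}\label{var}
\sum_jh_j^q\le k_1\max_jh_j^\beta\le k_1^q.
\end{equation}
At every point where $k_1$ is finite, $k_t$ is continuous in $t\in[0,1]$, and so
$\max_jh_j\to0$. Dominated convergence gives $\sum_j\sigma_j^q\to0$, which proves
\eqref{crit}.

\medskip
{\it Proof of part (b).} Let $A_S=\int_0^S\T_r\Phi_{t+r/T}\,dr$, so that $A_T=u_{Tt}$. The
function $\Psi$ is $C^1$. Its derivative is $\beta$-H\"older and positively homogeneous of
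degree $\beta$, and $y\Psi'(y)=q\Psi(y)$. Differentiating in $S$, we obtain
\[
I_T(t)=\frac1{\log T}\int_0^Tj_T(S)\,dS,\qquad
j_T(S)=\int\Psi'(A_S)\,\T_S\Phi_{t+S/T}\,dx.
\]
By Lemma \ref{pot},
$|j_T(S)|\le q\int g^\beta\,\T_S\phi\,dx=q\int\phi\,\T_S(g^\beta)\,dx\le C/(1+S)$. By
\eqref{sc} and $(\gamma-1)\beta=1$,
\[
Sj_T(S)=\int\Psi'\Big(\int_0^1P_r^S\Phi_{t+rS/T}\,dr\Big)\,P_1^S\Phi_{t+S/T}\,dy.
\]
Take $S=T^\sigma$ with $0<\sigma<1$, so that $S\to\infty$ and $S/T\to0$. The argument of
$\Psi'$ tends to $\bar\Phi_t\int_0^1p_r\,dr$ in $L^1$, so the first factor converges in
$L^{1/\beta}$. The second factor tends to $\bar\Phi_tp_1$ in every $L^a$, in particular for
the conjugate exponent. Thus
$Sj_T(S)\to q\Psi(\bar\Phi_t)\int(\int_0^1p_r\,dr)^\beta p_1\,dy$. By \eqref{log},
\eqref{goal} holds with
\[
\Lc(\Phi)=\frac{K_1^q}\kappa\int_0^1\Psi(\bar\Phi_t)\,dt.
\]
We complete this case together with the next one.

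\medskip
{\it Proof of part (c).} As $T\to\infty$, $g$ increases to $G\phi$, so $(G\phi)^q$ is
integrable by \eqref{two}. By right-continuity and dominated convergence,
$u_{Tt}\to G\Phi_t$ pointwise, and $|u_{Tt}|\le G\phi$. For $\beta=1$ we have
$Q_T=\int_0^1\!\int\Phi_tu_{Tt}\,dx\,dt$. Dominated convergence now gives \eqref{goal} with
\[
\Lc(\Phi)=\int_0^1\!\!\int\big[c\Psi(G\Phi_t)-\one_{\{\beta=1\}}\Phi_tG\Phi_t\big]\,dx\,dt.
\]

In both (b) and (c), for a step function $\Phi$, $e^{\Lc(\Phi)}$ is the characteristic
function of $\sum_j\langle X(t_j),\varphi_j\rangle$, where $X$ is the L\'evy process in the
statement. (Recall that $\Psi(y)=-y^2$ when $\beta=1$.) This gives $\Rightarrow_f$.

Next, $\langle\widetilde X,\Theta\rangle$ is the almost sure limit of the Riemann sums
$n^{-1}\sum_{j\le n}\langle X(j/n),\Theta(\cdot,j/n)\rangle$. The corresponding step
functions converge pointwise to $\Phi_t=\int_{t\wedge1}^1\Theta(\cdot,r)\,dr$, under a
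common bound $\phi$. By dominated convergence,
$Ee^{i\langle\widetilde X,\Theta\rangle}=e^{\Lc(\Phi)}$, and so \eqref{goal} gives
$\Rightarrow_i$.

Finally, if $\beta=1$, then $\Delta_j$ is centered Gaussian with variance $C/n$. The sum in
\eqref{crit} is at most $\theta^{-3}\sum_jE\Delta_j^4=O(1/n)$, and $\Rightarrow_C$ follows.
\qed

\head{Proof of Theorem \ref{thF}.}
Now
\[
J_T=\frac1\ell\int_0^Tj_T(s)\,ds,\qquad j_T(s)=\int\Psi(u_s)\,\T_s\mu\,dx,
\]
and $|j_T(s)|\le\bar\mu\,\|\T_s(g^q)\|_\infty$ is bounded as in \eqref{pot1}. In parts (a)
and (b) we have $\gamma\le1+1/q<1+1/\beta$.

\medskip
{\it Proof of part (a).} The convergence \eqref{h} is still valid, and
$P_t^T\mu\to\bar\mu p_t$ uniformly for each $t>0$. Since $T^{1+(1-\gamma)q}=\ell$,
\[
\frac T\ell\,j_T(Tt)=\int\Psi(h_T(t,y))\,P_t^T\mu(y)\,dy\ \longrightarrow\
\bar\mu\int\Psi(h(t,y))\,p_t(y)\,dy.
\]
By \eqref{pot1}, the left-hand side is bounded by $Ct^{\rho-1}$. Hence \eqref{goal} holds
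with
\[
\Lc(\Phi)=c\bar\mu\int_0^1\!\!\int\Psi\big(p_t(y)^{1/q}h(t,y)\big)\,dy\,dt.
\]
The same bound, for $\Phi=\phi\one_{[0,1)}$, shows that $p_t(y)k_1(t,y)^q$ is integrable.
So $\zeta$ is well defined, and \eqref{M} identifies the limit as $K_2\lambda\zeta$.
Condition \eqref{crit} follows from \eqref{var} as before, with $p_t(y)\,dy\,dt$ in place of
$dy\,dt$.

\medskip
{\it Proof of part (b).} Here $|j_T(S)|\le C/(1+S)$. By \eqref{sc} and $(\gamma-1)q=1$,
\[
Sj_T(S)=\int\Psi\Big((P_1^S\mu)^{1/q}\int_0^\infty P_r^S\Phi_{(1+r)S/T}\,dr\Big)\,dy.
\]
Take $S=T^\sigma$ with $0<\sigma<1$. The factor $(P_1^S\mu)^{1/q}$ tends to
$(\bar\mu p_1)^{1/q}$ both in $L^q$ and in $L^\infty$, by \eqref{appr} and the inequality
$|x^{1/q}-y^{1/q}|\le|x-y|^{1/q}$. The integral over $r<1$ converges in $L^q$, and the
integral over $r>1$ converges in $L^\infty$. Thus the argument of $\Psi$ converges in $L^q$,
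to
\[
(\bar\mu p_1(y))^{1/q}\,\bar\Phi_0\int_0^\infty p_r(y)\,dr
=(\bar\mu p_1(y))^{1/q}\,\bar\Phi_0\,C_{\alpha,d}|y|^{\alpha-d}.
\]
By \eqref{log}, \eqref{goal} holds with $\Lc(\Phi)=\kappa^{-1}K_3^q\,\Psi(\bar\Phi_0)$.

\medskip
{\it Proof of part (c).} By \eqref{two} and monotone convergence,
$\int(G\phi)^q\,G\mu(dx)<\infty$. For fixed $s$, we have $u_s\to G\Phi_0$ and
$\Phi_{s/T}\to\Phi_0$ pointwise. Both $|\Psi(u_s)|$ and $|\Phi_{s/T}u_s|$ are at most
$C(G\phi)^q$, by \eqref{phig}. Dominated convergence with respect to
$ds\,(\T_s\mu)(dx)$ gives \eqref{goal} with
\[
\Lc(\Phi)=\int\big[c\Psi(G\Phi_0)-\one_{\{\beta=1\}}\Phi_0G\Phi_0\big]\,G\mu(dx).
\]

In both (b) and (c), $\Lc(\Phi)$ depends only on $\Phi_0$. For a step function with all
$t_j>0$ we have $\Phi_0=\sum_j\varphi_j$. So the limit is constant on $(0,\infty)$ and has
the stated law. For $t_0=\varepsilon>0$ every $\Delta_j$ is zero, so \eqref{crit} is
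trivial, and $\Rightarrow_{C,\varepsilon}$ follows. \qed

\head{Proof of Remark \ref{rem}(a).}
Apart from ensuring that $H\to\infty$, condition \eqref{HF} was used only to make the error
\eqref{err} vanish. In high dimensions, \eqref{vw} and Lemma \ref{pot} give
$|v-w|\le C\min(g/F,\,F^{-q})$. As $F^q=H$, the left-hand side of \eqref{err} is at most
\[
C\int(G\phi)^\beta\min(G\phi,\,F^{-\beta})\,G\mu(dx).
\]
This tends to $0$ by dominated convergence whenever $H\to\infty$. \qed

\end{document}
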